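\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cvb}{\overline{cv}_n}
\newcommand{\CVb}{\overline{CV}_n}

\begin{document}

\title{A Short Proof of Sink Dynamics for Irreducible Endomorphisms of $F_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reynolds proved that an admissible, irreducible, non-surjective endomorphism of $F_n$ contracts the whole closure $\CVb$ of Outer space uniformly to a single point of $CV_n$. We give a short proof. Its main step is an inequality for free simplicial trees, proved by counting edges, which bounds the translation length of a fixed element by the covolumes of two subgroups. This inequality replaces the dual laminations, indecomposable trees and invariant length measures of the original argument.
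\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F_n$ is a free group of rank $n\geq 2$. We write $cv_n$ for unprojectivised Outer space, $\cvb$ for its closure, and $CV_n\subseteq\CVb$ for their projectivisations. Definitions are recalled in Section \ref{S.Back}.

Irreducible automorphisms of $F_n$ were introduced by Bestvina and Handel \cite{BH92}. Bestvina, Feighn and Handel attached laminations and limit trees to them \cite{BFH97}, and Levitt and Lustig went on to show that a fully irreducible automorphism acts on $\CVb$ with north-south dynamics \cite{LL03}. Reynolds \cite{Rey10} discovered that for non-surjective endomorphisms the repelling point disappears. Call an endomorphism $\phi$ \emph{admissible} if $\phi(F_n)$ fixes no point in any tree of $\cvb$; this is what is needed for $\phi$ to act on $\CVb$. His main theorem is the following (Theorem \ref{T.Main}).

\begin{theorem}[Reynolds]\label{T.Intro}
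Suppose that $\phi:F_n\to F_n$ is irreducible, non-surjective and admissible. Then $\phi$ has exactly one fixed point $[T_\phi]$ in $\CVb$, and this point lies in $CV_n$. Every neighborhood of $[T_\phi]$ contains $\CVb\phi^k$ for all sufficiently large $k$.
\end{theorem}

The difficulty lies in the boundary of Outer space. Reynolds treats in turn simplicial trees, graphs of actions, indecomposable trees (using \cite{Rey11}), and all remaining trees. For the last class he constructs invariant length measures on exceptional sets, projects the tree, and controls the dual lamination of the projection. Mutanguha \cite{Mut20, Mut21} later gave new proofs that $\phi$ is represented by a graph immersion, and recovered convergence for points of $CV_n$. We know of no other proof of the statement on $\CVb$.

We do not divide the boundary into cases. Instead we prove an estimate inside Outer space and pass to a limit (Proposition \ref{P.Volume}). Here $T_A$ is the minimal subtree of a subgroup $A$, and $\partial A\subseteq\partial F_n$ is its limit set.

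\begin{prop}\label{P.Intro}
Let $A,H\leq F_n$ be non-trivial and finitely generated. Assume that $A$ has infinite index, that $H$ lies in no proper free factor, and that each translate of $\partial H$ is contained in $\partial A$ or is disjoint from it. Then there are $1\neq a\in A$ and $C>0$ such that
\[
l_T(a)\leq C\big(\vol(T_A/A)+\vol(T_H/H)\big)\qquad\text{for all }T\in cv_n .
\]
\end{prop}

We apply this to $A=\phi(F_n)$ and $H=\phi^k(F_n)$. Any $T\in\cvb$ becomes free after a few iterations of $\phi$, so that $l_T(a)>0$. The inequality then keeps the covolumes in simplicial approximations of $T$ from both tending to zero, and it follows that some $T\phi^j$ lies in $cv_n$. From there, bounded cancellation and the Perron--Frobenius theorem finish the proof.

No result of \cite{Rey10} or \cite{Mut20, Mut21} is assumed, and neither is the existence of train tracks. Besides the standard description of $\cvb$, we quote just two facts about trees: bounded cancellation, and the Gaboriau--Levitt bounds on branch points and their stabilizers \cite{GL95}. Both are also used in the original proof.

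\subsection{Organization}

Section \ref{S.Back} fixes notation and states the results that we quote. Section \ref{S.Irred} constructs the immersion representing $\phi$, and shows that the groups $\phi^k(F_n)$ eventually satisfy the limit set hypothesis of Proposition \ref{P.Intro}. Section \ref{S.Volume}, which does not involve $\phi$, proves that proposition. In Section \ref{S.Enter} we show that every orbit enters Outer space, and in Section \ref{S.Dynamics} we deduce Theorem \ref{T.Intro}.

\medskip
\noindent\textbf{Attribution.} The new steps are Propositions \ref{P.Volume} and \ref{P.Enter}. The other arguments are streamlined versions of known ones. The construction of the immersion from long and short edges follows Mutanguha \cite[Theorem 4.5]{Mut20}, \cite{Mut21}, who credits part of it to I.~Kapovich. The arguments for connectivity of Whitehead graphs and for primitivity come from \cite{BH92, BFH97, DKL15}. Lemma \ref{L.Dichotomy} is a form of \cite[Proposition 2.4]{BFH97} as adapted to endomorphisms in \cite{Mut20}. Lemma \ref{L.Free} appears, with a different proof, in \cite{Rey10}. Lemma \ref{L.Whitehead} is Whitehead's cut vertex argument \cite{Whi36}, and Lemma \ref{L.Limit} is a uniform version of \cite[Lemma 3.4]{BFH97}. The proof of Proposition \ref{P.Volume} borrows two devices: a Whitehead graph around a subtree, as in Cashen--Macura \cite{CM11}, and the comparison of two trees through partitions of the boundary, as in Guirardel's core \cite{Gui05}. The closest earlier result known to us is Reynolds' theorem that a finitely generated subgroup of infinite index cannot act with dense orbits on its minimal subtree in an indecomposable tree \cite{Rey11}.

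\section{Background}\label{S.Back}

\subsection{Graphs, Trees and Subgroups}

A \emph{marked graph} is a finite connected graph without vertices of valence one, together with an identification of its fundamental group with $F_n$. A proper connected subgraph carries a proper (possibly trivial) free factor. A \emph{natural edge} is a maximal path with no branch point in its interior; a marked graph has at most $3n-3$ of them.

Let $X$ be the universal cover of a marked graph. We identify $\partial X$ with $\partial F_n$. Removing an open edge from $X$ leaves two \emph{half-trees}, whose boundaries are complementary non-empty clopen subsets of $\partial F_n$. A clopen set $U$ \emph{splits} a subset of $\partial F_n$ if that subset meets both $U$ and its complement.

For a non-trivial finitely generated $A\leq F_n$, the minimal subtree $X_A$ is the union of the lines with both ends in $\partial A$. It has no vertices of valence one, the quotient $X_A/A$ is finite, and $X_A=X$ only if $A$ has finite index. The number of cosets $gA$ for which $gX_A$ contains a given vertex is at most the number of vertices of $X_A/A$.

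\subsection{Outer Space and its Closure}

The space $cv_n$ consists of the free, minimal, discrete actions of $F_n$ on $\mathbb R$-trees, that is, of the universal covers of marked metric graphs. We write $\vol(T)$ for the total length of $T/F_n$. A minimal tree $T$ is identified with its translation length function $l_T\in\mathbb R^{F_n}$, and we use the topology of pointwise convergence. The closure $\cvb$ of $cv_n$ in $\mathbb R^{F_n}\setminus\{0\}$ is the set of \emph{very small} trees: the non-trivial minimal trees whose arc stabilizers are trivial or maximal cyclic and whose tripod stabilizers are trivial \cite{CL95, BF94, Hor17}. A tree $T\in\cvb$ on which $l_T$ has a positive lower bound on $F_n\setminus\{1\}$ is free and discrete, so it lies in $cv_n$.

Fix a basis of $F_n$, and let $\|T\|$ be the largest translation length of a word of length at most two. By Helly's property for subtrees, some point of $T$ is moved at most $\|T\|$ by every basis element. So $l_T(g)\leq |g|\,\|T\|$ for all $g$. Hence $\|T\|>0$, and the sets $\{T\in\cvb: r\leq\|T\|\leq r'\}$ with $r>0$ are compact.

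\begin{prop}[Bounded cancellation; {\cite{BFH97}, \cite[Lemma 2.1]{LL03}}]\label{P.BCC}
Let $X,T\in cv_n$, and let $\rho:X\to T$ be equivariant and linear on edges. Let $B$ be the sum of the lengths of $\rho(e)$, with one edge $e$ taken from each orbit. Then $\rho([x,z])$ lies in the $B$-neighborhood of $[\rho x,\rho z]$ for all $x,z\in X$.
\end{prop}

In \cite{LL03} the map is isometric on edges. One reduces to that case by collapsing the edges on which $\rho$ is constant and pulling back the metric.

\begin{prop}[{\cite[\S III]{GL95}}]\label{P.GL}
A tree $T\in\cvb$ has finitely many orbits of branch points, and their stabilizers are finitely generated.
\end{prop}

Every elliptic element $g\neq1$ fixes a branch point of $T$. Indeed, $g$ fixes some point $x$ while moving a direction at $x$. If there were only two directions at $x$, then $g^2$ would fix an arc that $g$ does not fix, which is impossible in a very small tree.

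\section{Irreducible Endomorphisms}\label{S.Irred}

\begin{defn}
An endomorphism $\phi$ is \emph{reducible} if there is a decomposition $F_n=A_1\ast\dots\ast A_r\ast A'$, with $r\geq1$ and each $A_i$ non-trivial and proper, such that each $\phi(A_i)$ is conjugate into some $A_j$. Otherwise $\phi$ is \emph{irreducible}.
\end{defn}

This is the notion of \cite{BH92}. Reynolds also asks that all powers of $\phi$ be irreducible, which we will not need. The kernel of a non-injective endomorphism contains a basis element, by Nielsen reduction, so irreducible endomorphisms are injective. Beyond that, irreducibility enters only in the following form.
\begin{itemize}
\item[(I)] If $G_0$ is a proper subgraph of a marked graph, and $\phi$ sends the fundamental group of each component of $G_0$ into a conjugate of the fundamental group of some component, then $G_0$ is a forest.
\end{itemize}

In this section $\phi$ is irreducible and non-surjective, and $H_k:=\phi^k(F_n)$.

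\subsection{The Immersion}

A self-map $f$ of an $F_n$-tree is \emph{$\phi$-equivariant} if $f(gx)=\phi(g)f(x)$. Suppose that a $\phi$-equivariant self-map of the vertex set of a simplicial tree is injective and \emph{preserves betweenness}, meaning that $y\in[x,z]$ implies $fy\in[fx,fz]$. Then its linear extension over the edges is locally injective, and is therefore an embedding.

\begin{lemma}\label{L.Immersion}
There are a marked graph $G$, with all valences at least three, and a $\phi$-equivariant embedding $f:\tilde G\to\tilde G$ that takes vertices to vertices.
\end{lemma}

\begin{proof}
Let $X_k$ be the minimal subtree of $H_k$ in the Cayley tree, and let $F_n$ act on it through $\phi^k$. The graph $X_k/H_k$, labeled by the basis, determines $H_k$ up to conjugacy. The groups $H_k$ strictly decrease, and a finitely generated subgroup of $F_n$ is never conjugate to a proper subgroup of itself, since finitely generated subgroups are separable \cite{Hall49}. So the labeled graphs $X_k/H_k$ are pairwise distinct, and the length of their longest natural edge is unbounded.

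The map $\phi:F_n\to F_n$ is a quasi-isometric embedding. Thus it extends injectively to $\partial F_n$ and sends geodesics uniformly close to geodesics. A branch point $x$ of $X_k$ is the center of a triple of points of $\partial H_k$. The image triple lies in $\partial H_k$ again, so its center is a branch point of $X_k$, and this center is uniformly close to $\phi(x)$. Making such a choice for one point in each orbit gives a $\phi$-equivariant self-map $\beta$ of the set of branch points of $X_k$, uniformly close to $\phi$. Consequently there is $L\geq1$, independent of $k$, such that for all branch points $x,y,z$:
\begin{gather}
L^{-1}d(x,y)-L\leq d(\beta x,\beta y)\leq L\,d(x,y),\label{E.QI}\\
y\in[x,z]\ \Longrightarrow\ d(\beta y,[\beta x,\beta z])\leq L.\label{E.Between}
\end{gather}

Put $R=5nL^2$, and fix $k$ such that $X_k$ has a natural edge of length at least $R^{3n}$. One of the intervals $(R^i,R^{i+1})$, $0\leq i<3n$, contains the length of no natural edge; put $\ell=R^i$. Each natural edge is then \emph{short} (of length at most $\ell$) or \emph{long} (of length at least $R\ell$), and long edges exist. A \emph{cluster} is a component of the union of the branch points and the short edges. Distinct clusters are at distance at least $R\ell$.

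By the upper bound in \eqref{E.QI}, $\beta$ takes the branch points of one cluster into one cluster. So $\phi$ takes cluster stabilizers into cluster stabilizers, and these are trivial by (I). Thus clusters embed in the quotient graph and have diameter at most $3n\ell$. Since $R\ell/L-L>3n\ell$, the lower bound in \eqref{E.QI} shows that $\beta$ is injective on the set of clusters. If $y\in[x,z]$, the projection of $\beta y$ to $[\beta x,\beta z]$ is a branch point, and by \eqref{E.Between} it lies in the cluster of $\beta y$. Now collapse each cluster to a point. The result is the universal cover of a marked graph with all valences at least three, and $\beta$ induces an injective self-map of its vertex set that preserves betweenness.
\end{proof}

Among all pairs $(G,f)$ as in the lemma, fix one for which $G$ has the fewest edges. Put $X=\tilde G$, so that $f^k(X)=X_{H_k}$. We also write $f$ for the induced immersion of $G$. Its \emph{transition matrix} $M$ records the number of times $M_{ee'}$ that $f(e)$ crosses $e'$, in either direction. A \emph{tile} is a translate of a path $f^k(e)$, where $k\geq0$ and $e$ is an edge of $X$. Note that $f$ takes tiles to tiles. The \emph{Whitehead graph} at a vertex $v$ has the directions at $v$ as its vertices, and two directions are joined when some tile crosses the turn that they form.

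\begin{lemma}\label{L.Primitive}
The Whitehead graphs are connected, and $M$ is primitive with Perron--Frobenius eigenvalue $\lambda>1$.
\end{lemma}

\begin{proof}
Suppose that $M$ is reducible, and let $G_0$ be a maximal proper $f$-invariant union of edges. It is a forest by (I). The edges that $f$ maps into $G_0$ form an invariant subgraph containing $G_0$, which is proper because $\phi$ is non-trivial. So this subgraph equals $G_0$. Therefore, after collapsing the lifts of $G_0$, the map induced on vertices is still injective and still preserves betweenness. This contradicts the choice of $G$, so $M$ is irreducible. If $\lambda=1$, then $M$ is a permutation matrix, a power of $f$ is the identity of $G$, and $\phi$ is onto. Hence $\lambda>1$.

Suppose that some Whitehead graph is disconnected. Split each vertex of $G$ into one vertex for each component of its Whitehead graph, and call the result $G_0$. Rejoining the copies of each vertex by a tree of new edges gives a marked graph that properly contains $G_0$. All tiles give paths in $G_0$, and $f$ takes tiles to tiles, so $f$ induces a self-map of $G_0$. By (I), $G_0$ is a forest. But tiles give arbitrarily long reduced paths in $G_0$, a contradiction.

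Finally, if $M$ had period $p>1$, the edges of $G$ would fall into $p$ classes in such a way that each tile uses only one class. This is incompatible with the connectivity of $G$ and of its Whitehead graphs.
\end{proof}

Choose a positive vector $w$ with $Mw=\lambda w$, and give each edge $e$ the length $w_e$. This makes $X$ into a tree $T_\phi\in cv_n$, the \emph{stable tree}, which satisfies $l_{T_\phi}\circ\phi=\lambda\, l_{T_\phi}$.

\subsection{Limit Sets of the Iterated Images}

\begin{lemma}\label{L.Dichotomy}
Let $A\leq F_n$ be non-trivial and finitely generated. For all sufficiently large $k$ and all $g\in F_n$, the set $\partial H_k$ is contained in $g\,\partial A$ or is disjoint from it.
\end{lemma}

\begin{proof}
For a segment $\gamma\subseteq X$, let $\nu(\gamma)$ be the number of cosets $gA$ with $\gamma\subseteq gX_A$. This number is finite and translation invariant, and it cannot increase when $\gamma$ is extended. Let $\gamma_0$ be a tile on which $\nu$ is smallest. Then $\nu(\gamma)=\nu(\gamma_0)$ whenever $\gamma$ lies in a tile and contains a translate of $\gamma_0$. By primitivity, once $k$ is large, every $f^k(e)$ contains a translate of $\gamma_0$.

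Fix such a $k$, and let $e,e'$ be edges of $X$ that are joined in a Whitehead graph. Then $f^k(e\cup e')$ lies in a tile, so
\[
\nu(f^k(e))=\nu(f^k(e\cup e'))=\nu(f^k(e')).
\]
Hence the same translates of $X_A$ contain $f^k(e)$ and $f^k(e')$. The Whitehead graphs are connected, so a translate $gX_A$ contains $f^k(e)$ either for every edge $e$ or for none. In the first case it contains $X_{H_k}$. In the second case it shares no ray with $X_{H_k}$.
\end{proof}

\section{A Volume Inequality}\label{S.Volume}

This section is independent of the previous one. We first choose a tree adapted to a given subgroup.

\begin{lemma}\label{L.Whitehead}
Let $H\leq F_n$ be finitely generated and contained in no proper free factor. There is a marked graph whose universal cover $Y$ has the following property. If a clopen set $U$ splits the boundary of a half-tree $W\subseteq Y$, then $U$ splits $g\,\partial H$ for some $g$ such that $gY_H$ meets $W$.
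\end{lemma}

\begin{proof}
Let $S$ be the core graph of $H$ over a rose. Consider the marked graphs $\Gamma$ that receive an immersion from $S$ taking edges to edges and representing the conjugacy class of $H$. Any such immersion is onto, because $H$ lies in no proper free factor. So we may choose $\Gamma$ with the largest possible number of edges. Put $Y=\tilde\Gamma$, so that $S=Y_H/H$.

Let the directions at a vertex $v$ of $\Gamma$ be partitioned as $\{e\}\sqcup\Delta_1\sqcup\Delta_2$, with $\Delta_1$ and $\Delta_2$ non-empty. We claim that some vertex of $S$ over $v$ has directions in both $\Delta_1$ and $\Delta_2$. Otherwise, unfold $e$: split $v$ into vertices $v_1,v_2$ carrying $\Delta_1,\Delta_2$, and replace $e$ by two edges that start at $v_1$ and $v_2$ and have a common terminal vertex. Folding these two edges back together is a homotopy equivalence, so we obtain a marked graph with one more edge. Each vertex of $S$ over $v$ has a direction in exactly one $\Delta_i$, and sending it to $v_i$ lifts the immersion. This contradicts the choice of $\Gamma$.

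Now let $U$ split $\partial W$. Since $U$ is clopen, only finitely many half-trees inside $W$ have their boundary split by $U$. Let $W'$ be a minimal one, entered through the edge $e$ at the vertex $v$. Each other direction at $v$ leads to a half-tree whose boundary is contained in $U$ or in its complement, and both possibilities occur. This gives a partition $\{e\}\sqcup\Delta_1\sqcup\Delta_2$. By the claim, some $gY_H$ contains $v$ and directions in both $\Delta_1$ and $\Delta_2$. It has an end beyond each of these directions, so $U$ splits $g\,\partial H$.
\end{proof}

\begin{prop}\label{P.Volume}
Let $A,H\leq F_n$ be non-trivial finitely generated subgroups such that:
\begin{enumerate}
\item[(i)] $A$ has infinite index,
\item[(ii)] $H$ is contained in no proper free factor, and
\item[(iii)] for each $g\in F_n$, either $g\,\partial H\subseteq\partial A$ or $g\,\partial H\cap\partial A=\emptyset$.
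\end{enumerate}
Then there are $1\neq a\in A$ and $C>0$ such that every $T\in cv_n$ satisfies
\[
l_T(a)\leq C\big(\vol(T_A/A)+\vol(T_H/H)\big).
\]
\end{prop}

\begin{proof}
Let $Y$ be given by Lemma \ref{L.Whitehead}. Call the subtrees $gY_A$ and $gY_H$ \emph{$A$-trees} and \emph{$H$-trees}, and regard them as indexed by the cosets $gA$ and $gH$. Choose $\kappa$ such that each vertex of $Y$ lies in at most $\kappa$ of these trees in total.

A \emph{wing} is a maximal half-tree disjoint from $Y_A$. It is attached by one edge to a vertex of $Y_A$, called its \emph{root}. Wings exist by (i), they fall into finitely many $A$-orbits, and their boundaries partition $\partial F_n\setminus\partial A$. An $H$-tree that meets a wing has an end in that wing. By (iii) it then has no end in $\partial A$, so its intersection with $Y_A$ is finite. Only finitely many $A$-orbits of $H$-trees meet $Y_A$, so there is $D$ such that:
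\begin{equation}\label{E.Overlap}
\text{an $H$-tree that meets a wing has at most $D$ vertices in $Y_A$.}
\end{equation}

\medskip\noindent\emph{Step 1: the element $a$.}
Form a graph whose vertices are the wings, joining two wings when some $H$-tree meets both. Suppose that this graph has a finite component, and let $U$ be the union of the boundaries of the wings in that component. Then $U$ is clopen, non-empty, and disjoint from $\partial A$. If an $H$-tree has one end in $U$, then all of its ends lie in wings, and these wings belong to the same component. So $U$ splits no translate of $\partial H$. But $U$ splits the boundary of some half-tree, which contradicts Lemma \ref{L.Whitehead}.

Thus every component is infinite, and so contains two distinct wings in the same $A$-orbit. Fix a path $W_0,W_1,\dots,W_r$ in this graph with $W_r=aW_0$ and $1\neq a\in A$. All choices so far are independent of $T$.

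\medskip\noindent\emph{Step 2: covering a fundamental domain of $a$.}
Let $T\in cv_n$. Each edge $e$ of $T$ divides $\partial F_n$ into two clopen sets; call one of them $U_e$. Note that $e\subseteq gT_H$ exactly when $U_e$ splits $g\,\partial H$. For a wing $W$, let $E(W)$ be the set of edges of $T_A$ that lie in $gT_H$ for some $g$ such that $gY_H$ meets $W$.

Fix $\xi\in\partial W_0$, so that $a\xi\in\partial W_r$. Since $\xi\notin\partial A$, the line in $T$ from $\xi$ to $a\xi$ follows the axis of $a$ along an edge path of length $l_T(a)$. Let $e$ be an edge of this path. Then $e\subseteq T_A$, and $U_e$ separates $\xi$ from $a\xi$. If $U_e$ splits some $\partial W_i$, then $e\in E(W_i)$ by Lemma \ref{L.Whitehead}. Otherwise $U_e$ separates $\partial W_i$ from $\partial W_{i+1}$ for some $i$. An $H$-tree meeting both of these wings has an end in each, so again $e\in E(W_i)$. Writing $|\cdot|$ for total length in $T$, we conclude that
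\begin{equation}\label{E.Cover}
l_T(a)\leq\sum_{i=0}^r|E(W_i)|.
\end{equation}

\medskip\noindent\emph{Step 3: counting.}
Fix a wing $W$ with root $v$, and an edge $e$ of $T$. Let $\mathcal P$ be the family consisting of the $A$-trees $gY_A$ with $e\subseteq gT_A$ and the $H$-trees $gY_H$ with $e\subseteq gT_H$. Let $m=m(e)$ be the number of its members. We claim that
\begin{equation}\label{E.Count}
\#\{g\in F_n: g^{-1}e\in E(W)\}\leq (D\kappa+\kappa+2)\,m(e).
\end{equation}

Fix a base vertex of $Y$, and mark in each member of $\mathcal P$ the vertex closest to it. Let $Z$ be the convex hull of the marked vertices. Suppose that $g^{-1}e\in E(W)$. Then $P=gY_A$ belongs to $\mathcal P$, and some $H$-tree $Q\in\mathcal P$ meets $gW$. The action on $Y$ is free, so $g$ is determined by the vertex $gv\in P$. There are two cases.

If $Q$ meets $P$, then $gv\in P\cap Q$, and this intersection has at most $D$ vertices by \eqref{E.Overlap}. When two members of $\mathcal P$ meet, one contains the marked vertex of the other, so there are at most $\kappa m$ such pairs. This case accounts for at most $D\kappa m$ elements $g$.

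If $Q$ does not meet $P$, then $Q\subseteq gW$, so an edge of $Z$ leaves $P$ at $gv$. Since $Z\cap P$ is a non-empty subtree of $Z$, the number of edges of $Z$ with exactly one endpoint in $P$ is
\[
2+\sum_{x\in Z\cap P}(\deg_Z x-2),
\]
where $x$ runs over vertices. The tree $Z$ has at most $m$ vertices of degree one, so the positive terms $\deg_Zx-2$ add up to at most $m$ over all of $Z$. Each vertex lies in at most $\kappa$ of the trees $P$. Summing over $P$, we see that this case accounts for at most $2m+\kappa m$ elements $g$. This proves \eqref{E.Count}.

Now multiply \eqref{E.Count} by $|e|$, and sum over one edge $e$ from each $F_n$-orbit. The left side gives $|E(W)|$. The cosets $gA$ with $e\subseteq gT_A$ correspond to the edges of $T_A/A$ lying over the orbit of $e$, and likewise for $H$. So
\[
\sum_e m(e)\,|e|=\vol(T_A/A)+\vol(T_H/H).
\]
Together with \eqref{E.Cover}, this proves the proposition with $C=(r+1)(D\kappa+\kappa+2)$.
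\end{proof}

\section{Admissible Endomorphisms and the Boundary}\label{S.Enter}

From now on $\phi$ is irreducible, non-surjective and admissible. For $T\in\cvb$, let $T\phi$ be the minimal subtree of $\phi(F_n)$, with $F_n$ acting through $\phi$. Thus $l_{T\phi}=l_T\circ\phi$, and this function is non-zero by admissibility. Since $\phi$ is injective, we have $cv_n\phi\subseteq cv_n$. By continuity, $\phi$ acts on $\cvb$ and on $\CVb$. In particular, $l_T$ does not vanish identically on $H_k$ for any $T\in\cvb$ and any $k$.

\begin{lemma}\label{L.Free}
For each $T\in\cvb$ there is $k$ such that $T\phi^k$ is free.
\end{lemma}

\begin{proof}
By Proposition \ref{P.GL}, there are finitely many finitely generated point stabilizers such that each non-trivial elliptic element is conjugate into one of them. Choose $k$ so that Lemma \ref{L.Dichotomy} applies to all of these. Suppose that a non-trivial element of $H_k$ is elliptic, so that it lies in a conjugate $V$ of one of these stabilizers. Then $\partial H_k$ meets $\partial V$, and hence $\partial H_k\subseteq\partial V$. The axis in $X$ of any non-trivial $h\in H_k$ therefore lies in $X_V$. As $X_V/V$ is finite, a power of $h$ lies in $V$. So $l_T$ vanishes on $H_k$, a contradiction.
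\end{proof}

\begin{prop}\label{P.Enter}
For each $T\in\cvb$ there is $j$ such that $T\phi^j\in cv_n$.
\end{prop}

\begin{proof}
Put $A=H_1$ and $H=H_k$, with $k$ given by Lemma \ref{L.Dichotomy} for $A$. A proper subgroup of rank $n$ has infinite index, by the Schreier formula. The group $H$ lies in no proper free factor, since otherwise it would fix a vertex in the Bass--Serre tree of a free splitting, and such a tree belongs to $\cvb$. So Proposition \ref{P.Volume} gives $a\neq1$ and $C$ with
\[
l_{T'}(a)\leq C\big(\vol(T'\phi)+\vol(T'\phi^k)\big)\qquad\text{for all }T'\in cv_n.
\]

By Lemma \ref{L.Free}, we may assume that $T$ is free. Choose $T_i\in cv_n$ converging to $T$. Then $l_{T_i}(a)\to l_T(a)>0$. After passing to a subsequence, there are $s\in\{1,k\}$ and $\eta>0$ such that each graph $(T_i\phi^s)/F_n$ has a natural edge of length at least $\eta$. Give that edge length one and collapse the others. This yields trees $\Sigma_i\in\cvb$ whose length functions are integer valued and satisfy $\eta\, l_{\Sigma_i}\leq l_{T_i\phi^s}$.

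The norms $\|\Sigma_i\|$ are bounded, and they are at least one. So a subsequence converges to some $\Sigma\in\cvb$. The function $l_\Sigma$ is integer valued, and $\eta\, l_\Sigma\leq l_{T\phi^s}$. By Lemma \ref{L.Free} again, some $\Sigma\phi^t$ is free. For all $g\neq1$ we then have
\[
l_{T\phi^{s+t}}(g)\geq\eta\, l_{\Sigma\phi^t}(g)\geq\eta .
\]
Hence $T\phi^{s+t}\in cv_n$.
\end{proof}

\section{Dynamics on $\overline{CV}_n$}\label{S.Dynamics}

It remains to identify the limit and to check that the convergence is uniform. Both come from one estimate.

\begin{lemma}\label{L.Limit}
There are a continuous function $c:\cvb\to\mathbb R$ and a sequence $\epsilon_k\to0$ such that, for all $T\in\cvb$ and $g\in F_n$,
\begin{equation}\label{E.Limit}
\big|\lambda^{-k}\,l_T(\phi^k(g))-c(T)\,l_{T_\phi}(g)\big|\leq\epsilon_k\,\|T\|\,l_{T_\phi}(g).
\end{equation}
\end{lemma}

\begin{proof}
First let $T\in cv_n$. All implied constants below are independent of $T$, $k$ and $g$. Fix, independently of $T$, one vertex of $X$ in each orbit. Send these vertices to a point of $T$ that each basis element moves by at most $\|T\|$. Extending equivariantly and linearly gives a map $\rho:X\to T$ whose constant in Proposition \ref{P.BCC} is $B=O(\|T\|)$.

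For an edge $e$ of $G$ with a lift $[x,y]$, put $u_k(e)=d(\rho f^kx,\rho f^ky)$. This does not depend on the lift. Let $[x,z]\subseteq X$ be a path whose successive edges lie over $e_1,\dots,e_r$. Since $f^k$ is an embedding, Proposition \ref{P.BCC} gives
\begin{equation}\label{E.Add}
\Big|d(\rho f^kx,\rho f^kz)-\sum_{i=1}^r u_k(e_i)\Big|\leq 2rB .
\end{equation}
Applying this to the paths $f(e)$ shows that the vectors $\delta_k:=u_{k+1}-Mu_k$ are $O(\|T\|)$, as is $u_0$. Now
\[
\lambda^{-k}u_k=(M/\lambda)^k u_0+\sum_{i=0}^{k-1}\lambda^{-i-1}(M/\lambda)^{k-1-i}\delta_i .
\]
Because $M$ is primitive, $(M/\lambda)^k$ converges to a projection onto $\mathbb Rw$. Since $\lambda>1$, it follows that $\lambda^{-k}u_k$ converges to a vector $c(T)w$, with error $o(1)\|T\|$ uniformly in $T$.

Let $n_e$ be the number of times that the immersed loop representing $g\neq1$ in $G$ crosses $e$, so that $l_{T_\phi}(g)=\sum_e n_ew_e$. Apply \eqref{E.Add} to $[x,g^px]$, where $x$ is a vertex on the axis of $g$, divide by $p$, and let $p\to\infty$. We obtain
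\[
\Big|l_T(\phi^k(g))-\sum_e n_eu_k(e)\Big|\leq 2B\sum_e n_e=O\big(\|T\|\,l_{T_\phi}(g)\big).
\]
Dividing by $\lambda^k$ proves \eqref{E.Limit} on $cv_n$.

Finally, fix $g_0\neq1$, and put $c_k(T)=\lambda^{-k}l_T(\phi^k(g_0))/l_{T_\phi}(g_0)$. These functions are continuous on $\cvb$. The inequality $|c_k(T)-c_{k'}(T)|\leq(\epsilon_k+\epsilon_{k'})\|T\|$ holds on the dense subset $cv_n$, hence everywhere. So the $c_k$ converge locally uniformly to a continuous extension of $c$, and \eqref{E.Limit} extends by continuity.
\end{proof}

We can now prove Theorem \ref{T.Intro}, in a form that is also uniform over group elements.

\begin{theorem}\label{T.Main}
Let $\phi:F_n\to F_n$ be irreducible, non-surjective and admissible. Then $c>0$ on $\cvb$, and as $k\to\infty$,
\begin{equation}\label{E.Main}
\frac{l_{T\phi^k}(g)}{c(T)\,\lambda^k\,l_{T_\phi}(g)}\longrightarrow 1\qquad\text{uniformly in $T\in\cvb$ and $g\neq1$.}
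\end{equation}
In particular, for each neighborhood $N$ of $[T_\phi]\in CV_n$ there is $K$ such that $\CVb\phi^k\subseteq N$ for all $k\geq K$, and $[T_\phi]$ is the only fixed point of $\phi$ in $\CVb$.
\end{theorem}

\begin{proof}
By \eqref{E.Limit}, the function $c$ is homogeneous of degree one and satisfies $c(T\phi)=\lambda c(T)$. A tree $T\in cv_n$ is equivariantly quasi-isometric to $T_\phi$, so $l_T\geq\theta\, l_{T_\phi}$ for some $\theta>0$, and therefore $c(T)\geq\theta$. Proposition \ref{P.Enter} now shows that $c$ is positive on all of $\cvb$. By compactness of $\{\|T\|=1\}$, there is $c_0>0$ with $c(T)\geq c_0\|T\|$ for all $T$. By \eqref{E.Limit}, the ratio in \eqref{E.Main} differs from $1$ by at most $\epsilon_k/c_0$.

The preimage of $N$ in $\cvb$ contains every tree whose length function is close enough to $l_{T_\phi}$ on a certain finite subset of $F_n$. For large $k$, independent of $T$, the tree $T\phi^k$ rescaled by $1/(c(T)\lambda^k)$ has this property. So $\CVb\phi^k\subseteq N$. The point $[T_\phi]$ is fixed, and any fixed point lies in every such $N$, so it equals $[T_\phi]$.
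\end{proof}

\end{document}
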